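\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\AM}{\mathsf{AM}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\E}{E}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{AM with Multiple Merlins: Two Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aaronson, Impagliazzo, and Moshkovitz proved two main theorems about $\AM(k)$, the model in which Arthur sends independent challenges to $k$ Merlins: two Merlins can prove \textsc{3Sat} with $\widetilde{O}(\sqrt{n})$ bits of communication, and yet $\AM(k)=\AM$ for all polynomial $k$. Earlier proofs rest on a near-linear-size PCP theorem and on a subsampling theorem for dense CSPs, respectively. We prove both theorems from scratch, in about a page each.

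Our \textsc{3Sat} protocol is a variant of Ligero, played as a free game. It has perfect completeness and soundness $\delta$ with $O(\sqrt{n}\log(n/\delta))$ bits, and it uses no PCP theorem and no repetition.

For $\AM(k)=\AM$, one entropy calculation shows that $O(\varepsilon^{-4}\beta^{2})$ random questions per player preserve the value of a free game to within $\varepsilon$, where $\beta$ is the total answer length. The number of players plays no further role. A small example shows that the square on $\beta$ is necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

The PCP Theorem \cite{almss,as} says that it is $\mathsf{NP}$-hard to estimate how well two cooperating provers, questioned separately, can do against a referee. The referee in such a game correlates his questions: for example, he asks both provers about the same variable and compares their answers. Aaronson, Impagliazzo, and Moshkovitz \cite{aim}, henceforth AIM, studied what he can do without that ability.

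\begin{definition}[Free Games]
A $k$-player free game $G$ is given by finite question sets $Y_1,\ldots,Y_k$, finite answer sets $B_1,\ldots,B_k$, and a payoff $V:\prod_i Y_i\times\prod_i B_i\to[0,1]$. Its value is
\[
\omega(G):=\max_{b_i:Y_i\to B_i}\ \E_{y_1,\ldots,y_k}\big[V(y_1,\ldots,y_k,b_1(y_1),\ldots,b_k(y_k))\big],
\]
where the questions $y_i\in Y_i$ are independent and uniform. Its size is $N:=\prod_i|Y_i||B_i|$.
\end{definition}

We call the referee Arthur and the players Merlin$_1,\ldots,$Merlin$_k$. In an $\AM(k)$ protocol, each input determines a free game whose questions and answers are strings of polynomial length, and $V$ is the acceptance probability of a polynomial-time verifier. The value must be at least $2/3$ on yes-instances and at most $1/3$ on no-instances.

\subsection{The Power of Independent Questions}

AIM showed that a second Merlin gives a nearly quadratic saving for \textsc{3Sat} \cite[Theorem 6]{aim}, but that even polynomially many Merlins do not enlarge the class $\AM$ \cite[Theorem 5]{aim}. Both proofs call on substantial outside results. This paper is about the following question.

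\begin{quotation}
\noindent\textit{How much of that machinery do the two theorems need?}
\end{quotation}

It turns out that interpolation of polynomials suffices for the first, and the chain rule for entropy with Pinsker's inequality suffices for the second.

\section{Our Results}

\subsection{Upper Bounds}

\begin{theorem}\label{thm:am}
$\AM(k)=\AM$ for every $k=\poly(n)$.
\end{theorem}

AIM derived this from the subsampling theorem for dense CSPs of Barak et al.\ \cite{bhhs}. Recently, Bernasconi et al.\ \cite{bccfm} pointed out that the sample size in \cite{bhhs} is exponential in the arity, which leaves a gap in AIM's proof when $k$ grows. They closed the gap by showing that $\widetilde{O}(k^{12}\varepsilon^{-6}\log^2 q)$ samples suffice for dense $k$-CSPs over an alphabet of size $q$. Their proof follows the double-sampling method of \cite{ggr,bhhs}, with a concentration lemma and an iterative construction of a small covering family of assignments. It then passes through AIM's encoding of games as CSPs.

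We work with the game directly. Let $S=(y_i^j)_{i\in[k],\,j\in[\kappa]}$ be an array of questions, with $y_i^j\in Y_i$. In the game $G_S$, Merlin$_i$ receives a uniform index $j\in[\kappa]$, which stands for the question $y_i^j$. Throughout, let
\[
\beta:=\ln(|B_1|\cdots|B_k|).
\]

\begin{theorem}[Subsampling]\label{thm:sub}
Let $T\geq\beta/\varepsilon^2$ be a positive integer, and let $\kappa\geq T^2+T$. If the entries of $S$ are independent and uniform, then
\[
\omega(G)\leq\E_S[\omega(G_S)]\leq\omega(G)+\varepsilon .
\]
\end{theorem}

AIM state their subsampling theorems with a sample size \textit{linear} in $\beta$. That is not possible: Proposition \ref{prop:tight} shows that $\Omega(\beta^2)$ samples can be necessary, even with two players and $\varepsilon=1/10$. Theorem \ref{thm:am} is unaffected, since any polynomial sample size will do. AIM also used the linear bound to show that $\AM(k)$ protocols for \textsc{3Sat} need $\Omega(\sqrt n)$ bits, and we recover that conclusion in Section \ref{sec:lp}.

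\subsection{Hardness Results}

The size of a \textsc{3Sat} instance counts both its variables and its clauses.

\begin{theorem}\label{thm:sat}
For every $\delta\in(0,1)$, \textsc{3Sat} instances of size $n$ have a two-Merlin protocol with independent challenges, perfect completeness, soundness $\delta$, and $O(\sqrt{n}\log(n/\delta))$ bits of communication. Arthur's test is deterministic and takes $\poly(n/\delta)$ time.

Consequently, in time $2^{O(\sqrt n\log(n/\delta))}$ one can write down a two-player free game whose value is $1$ if the instance is satisfiable and at most $\delta$ if it is not.
\end{theorem}

Taking $\delta=1/3$ gives AIM's reduction, with games of size $2^{\widetilde O(\sqrt n)}$. Their proof applies ``birthday repetition'' to Dinur's PCP \cite{dinur} and reaches soundness $1-\epsilon$ for a small constant $\epsilon$. For soundness $\delta$ they use the PCP of Moshkovitz and Raz \cite{mraz}, at a cost of $n^{1/2+o(1)}\poly(1/\delta)$ bits. Theorem \ref{thm:sat} contains both results.

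Manurangsi and Raghavendra \cite{mr} later proved a general birthday repetition theorem, which gives soundness $1/3$ with $\widetilde O(\sqrt n)$ bits. One can also shorten the repetition step by using fixed blocks of variables in place of random subsets, as in \cite{bpr,golowich}. All the proofs we know of, however, obtain their initial gap from a PCP theorem.

We do not revisit the sharper hardness bounds for subconstant additive error in \cite{aim,golowich}.

\section{Detailed Overview of Results}

\subsection{\textsc{3Sat} Protocol}

Arrange the witness in a square of side about $\sqrt n$, and interpolate each row by a polynomial. Merlin$_1$ receives a point $x$ and evaluates all the rows there. Merlin$_2$ receives a seed $r$ and returns two polynomials: a random combination of the rows, and a polynomial certifying a random combination of the constraints. Arthur checks both at $x$. Since Merlin$_1$ does not see $r$, he is committed to his table before the combination is chosen. Since Merlin$_2$ does not see $x$, he cannot tailor his polynomials to it.

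These tests are, in essence, the Ligero proof system of Ames et al.\ \cite{ligero}, an interactive PCP \cite{kr} whose constraint check is the one-round sumcheck \cite{lfkn} used by Aaronson and Wigderson \cite{aw}. Our observation is that the oracle query and the interactive challenge are independent, so the system already is a free game.

The soundness analysis also has known ingredients. Lemma \ref{lem:line} is a version of the ``one-and-a-half Johnson'' lemma of Ben-Sasson et al.\ \cite{deep}. The repeated halving in Lemma \ref{lem:fold} follows \cite{dp,aer,dg}. We prove both lemmas in full.

\subsection{Subsampling with $k$ Merlins}

Suppose a single Merlin sees a $k\times\kappa$ array of questions and answers them all. To turn his answers into a legal strategy, we shuffle each row and reveal the first $t$ columns. Each player then answers according to the conditional distribution of his entry in the next column.

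Two things could go wrong. First, the next answers might still be correlated. But then revealing one more column would lower their entropy, and for most $t<T$ it falls by only $O(\beta/T)$. Second, the revealed answers might give away information about the next questions. But they carry at most $t\beta$ nats, spread over $\kappa-t$ independent columns.

The first step is the conditioning technique of \cite{brs,rt}, which was applied to free games by Brand\~ao and Harrow \cite{bh} and to dense CSPs in \cite{mr}. The second is a standard step in proofs of parallel repetition \cite{raz}. What we add is that the two together prove subsampling, for all $k$ players at once.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, and measure entropy $H$, mutual information $I$, and relative entropy $D$ in nats. Besides the chain rule, we use three textbook facts \cite{ct}.
\begin{enumerate}
\item[(1)] Conditioning does not increase entropy.
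\item[(2)] If $X_1,\ldots,X_d$ are independent, then $\sum_j I(X_j;W)\leq I(X_1,\ldots,X_d;W)$.
\item[(3)] \textbf{(Pinsker)} The expectations of a $[0,1]$-valued function under $P$ and under $Q$ differ by at most $\sqrt{D(P\|Q)/2}$.
\end{enumerate}
We also use the robustness of the definition of $\AM$ \cite{bm}: a language is in $\AM$ if it has a constant-round public-coin protocol with constant completeness $c$ and constant soundness $s<c$.

The Exponential Time Hypothesis (ETH) \cite{ip,ipz} says that \textsc{3Sat} instances of size $n$ require time $2^{\Omega(n)}$. The Randomized ETH says this of randomized algorithms.

Finally, let $\F$ be a finite field, $\Sigma$ a finite vector space over $\F$, and $L$ a set of size $\ell$. A \textit{word} is a map $L\to\Sigma$, and a \textit{linear code} $C$ is a subspace of words. The code has \textit{overlap} $\rho$ if distinct codewords agree on at most $\rho\ell$ points. The \textit{joint agreement} of words $w_1,\ldots,w_t$ with $C$ is
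\[
\agr(w_1,\ldots,w_t):=\max_{c_1,\ldots,c_t\in C}\ \Pr_{x\in L}\big[w_e(x)=c_e(x)\text{ for all }e\in[t]\big].
\]
Equivalently, this is the agreement of the single word $(w_1,\ldots,w_t):L\to\Sigma^t$ with $C^t$. If $C$ is linear with overlap $\rho$, then so is $C^t$.

\section{Analysis of the Polynomial Game}

In this section we prove Theorem \ref{thm:sat}. Section \ref{sec:fold} shows that words with small joint agreement keep their small agreement when combined at random. Section \ref{sec:game} applies this to the answers of Merlin$_1$.

\subsection{Random Combinations of Words}\label{sec:fold}

In both lemmas, $\gamma\in(0,1)$ and $C$ is a linear code with overlap $\gamma^3/2$.

\begin{lemma}\label{lem:line}
If $\agr(u,v)<\gamma$, then $\agr(u+rv)\geq\gamma$ for at most $4\ell/\gamma^3$ values $r\in\F$.
\end{lemma}

\begin{proof}
Let $K$ be the set of such values, and assume it is nonempty. For each $r\in K$, choose a codeword $c_r$ that equals $u+rv$ on a set $S_r$ of at least $\gamma\ell$ points. Draw $\alpha,\alpha',r$ independently and uniformly from $K$. By convexity,
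\[
\E\big[|S_\alpha\cap S_{\alpha'}\cap S_r|\big]=\sum_{x\in L}\Pr_r[x\in S_r]^3\geq\gamma^3\ell .
\]
Call the triple \textit{large} if this intersection has more than $\gamma^3\ell/2$ points. Then the triple is large with probability at least $\gamma^3/2$.

Now fix $\alpha\neq\alpha'$, and let $c,d\in C$ solve $c+\alpha d=c_\alpha$ and $c+\alpha'd=c_{\alpha'}$. Then $(u,v)=(c,d)$ on $S_\alpha\cap S_{\alpha'}$. If $r$ completes a large triple, the codewords $c_r$ and $c+rd$ agree on more than $\gamma^3\ell/2$ points, so they are equal. Since $\agr(u,v)<\gamma$, some $x\in S_r$ therefore satisfies
\[
(u(x),v(x))\neq(c(x),d(x))\qquad\text{and}\qquad u(x)+rv(x)=c(x)+rd(x).
\]
For a given $x$, at most one $r$ satisfies both conditions. So at most $\ell$ values of $r$ complete a large triple. Allowing for the event $\alpha=\alpha'$, we get $\gamma^3/2\leq(\ell+1)/|K|$, and the bound follows.
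\end{proof}

For $t=2^s$ and $r\in\F^s$, let $\lambda_1(r),\ldots,\lambda_t(r)$ be the multilinear monomials in $r_1,\ldots,r_s$, listed in lexicographic order of their exponent vectors.

\begin{lemma}\label{lem:fold}
Let $R\subseteq\F$ be nonempty. If $\agr(w_1,\ldots,w_t)<\gamma$, then
\[
\Pr_{r\in R^s}\Big[\agr\Big(\sum_{e}\lambda_e(r)w_e\Big)\geq\gamma\Big]\leq\frac{4s\ell}{\gamma^3|R|}.
\]
\end{lemma}

\begin{proof}
Split the list of words into halves $u$ and $v$, and replace it by the list $u+r_1v$ of length $t/2$. By Lemma \ref{lem:line} for the code $C^{t/2}$, the joint agreement stays below $\gamma$ except with probability $4\ell/(\gamma^3|R|)$. Repeat with $r_2,\ldots,r_s$. The one word left at the end is $\sum_e\lambda_e(r)w_e$.
\end{proof}

\subsection{The Protocol}\label{sec:game}

Let $\varphi$ be a \textsc{3Sat} instance of size $n$. Set $\gamma:=\delta/2$ and $m:=\lceil\sqrt{2n}\rceil$. Let $t=2^s$, $\ell$, and $h$ be the least powers of two with
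\[
t\geq2m^2,\qquad \ell\geq6m/\gamma^3,\qquad h\geq4s\ell/\gamma^4 .
\]
Take a prime $q$ with $h<q\leq2h$, and regard $[m]$, $L:=[\ell]$, and $R:=[h]$ as subsets of $\F:=\F_q$. All of these numbers are at most $\poly(n/\delta)$.

We first turn $\varphi$ into equations over $\F$. For each clause, introduce two new variables $z',z''$ and require that its three literals sum to $1+z'+z''$, where $\neg z$ is read as $1-z$. Pad to $m^2$ variables $(z_{ij})_{i,j\in[m]}$, and require $z_{ij}^2=z_{ij}$ for each. Since $q>3$, the system is solvable if and only if $\varphi$ is satisfiable. After padding with trivial equations there are exactly $t$ equations, and the $e$th has the form
\begin{equation}\label{eq:system}
\sum_{i,j\in[m]}\psi_{eij}(z_{ij})=0,
\end{equation}
where each $\psi_{eij}$ is a univariate polynomial of degree at most $2$.

Let $\Lambda_j$ be the polynomial of degree less than $m$ that is $1$ at $j$ and $0$ on the rest of $[m]$. Define
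\[
\Phi_e(X,u_1,\ldots,u_m):=\sum_{i,j\in[m]}\Lambda_j(X)\,\psi_{eij}(u_i).
\]
If $f=(f_1,\ldots,f_m)$ is a tuple of polynomials of degree less than $m$, then $\Phi_e(X,f(X))$ has degree less than $3m$, and
\begin{equation}\label{eq:sum}
\sum_{j\in[m]}\Phi_e(j,f(j))=\sum_{i,j\in[m]}\psi_{eij}(f_i(j)).
\end{equation}

\begin{definition}[Polynomial Game]
Arthur sends a uniform $x\in L$ to Merlin$_1$, who returns $u\in\F^m$. Independently, he sends a uniform $r\in R^s$ to Merlin$_2$, who returns polynomials $p,g$ with
\begin{equation}\label{eq:code}
\deg p<m,\qquad\deg g<3m,\qquad\sum_{j\in[m]}g(j)=0 .
\end{equation}
Arthur rejects any malformed answer. Otherwise he accepts exactly when
\[
p(x)=\sum_{i\in[m]}\lambda_i(r)\,u_i\qquad\text{and}\qquad g(x)=\sum_{e\in[t]}\lambda_e(r)\,\Phi_e(x,u).
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
\textbf{(Efficiency)} The messages consist of $5m+s+1$ field elements, or $O(\sqrt n\log(n/\delta))$ bits. Arthur's test takes $\poly(n/\delta)$ time. Running it on all questions and answers writes down the game in the stated time.

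\textbf{(Completeness)} Given a solution $z$ of (\ref{eq:system}), let $f_i$ be the polynomial of degree less than $m$ with $f_i(j)=z_{ij}$ for all $j\in[m]$. Merlin$_1$ answers $f(x)$. Merlin$_2$ answers $p=\sum_i\lambda_i(r)f_i$ and $g=\sum_e\lambda_e(r)\Phi_e(X,f(X))$. By (\ref{eq:sum}) this pair satisfies (\ref{eq:code}), so Arthur always accepts.

\textbf{(Soundness)} Suppose $\varphi$ is unsatisfiable. Let $C$ consist of the words $x\mapsto(p(x),g(x))$ on $L$, for $p,g$ as in (\ref{eq:code}). This code is linear, and distinct codewords agree on fewer than $3m\leq\gamma^3\ell/2$ points. Fix a strategy $u:L\to\F^m$ for Merlin$_1$, put $u_e:=0$ for $m<e\leq t$, and define
\[
w_e(x):=\big(u_e(x),\ \Phi_e(x,u(x))\big)\qquad\text{for }e\in[t].
\]
Arthur accepts exactly when the codeword sent by Merlin$_2$ equals $\sum_e\lambda_e(r)w_e$ at $x$.

We claim that $\agr(w_1,\ldots,w_t)<\gamma$. Otherwise there are pairs $(f_e,g_e)$ satisfying (\ref{eq:code}) that agree with the $w_e$ on a common set of at least $\gamma\ell\geq3m$ points. Let $f=(f_1,\ldots,f_m)$. On that set $u(x)=f(x)$, and hence $g_e(x)=\Phi_e(x,f(x))$. Both sides have degree less than $3m$, so they are the same polynomial. But $g_e$ sums to zero over $[m]$. By (\ref{eq:sum}), the assignment $z_{ij}:=f_i(j)$ then solves every equation in (\ref{eq:system}), a contradiction.

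By Lemma \ref{lem:fold}, for all but a $4s\ell/(\gamma^3h)\leq\gamma$ fraction of the seeds $r$, every answer of Merlin$_2$ passes on less than a $\gamma$ fraction of the points $x$. So Arthur accepts with probability at most $2\gamma=\delta$.
\end{proof}

\subsection{Complexity Consequences}

\begin{corollary}
Assume the ETH, and fix $\delta\in(0,1)$. Two-player free games of size $N$ and value $1$ cannot be distinguished from those of value at most $\delta$ in time $N^{o(\log N/(\log\log N)^2)}$.
\end{corollary}

\begin{proof}
The games of Theorem \ref{thm:sat} have $\log N=O(\sqrt n\log n)$, so such an algorithm would decide \textsc{3Sat} in time $2^{o(n)}$.
\end{proof}

\section{Limitations of Multi-Prover $\AM$}

We now prove Theorems \ref{thm:sub} and \ref{thm:am}. The proofs are complete by the end of Section \ref{sec:sub}. The remaining two subsections show that the sample size is optimal in $\beta$ and give an approximation algorithm.

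\subsection{The Basic Rounding Lemma}

Fix a $k$-player free game $G$. Consider a random $k\times\kappa$ array whose entry in row $i$ and column $j$ is a pair $(y_i^j,b_i^j)\in Y_i\times B_i$. Call the array \textit{symmetric} if
\begin{enumerate}
\item[(i)] the questions $y_i^j$ are independent and uniform, and
\item[(ii)] permuting the entries of any one row leaves the distribution of the array unchanged.
\end{enumerate}
Write $(y^j,b^j)$ for the $j$th column, and $W_t$ for the first $t$ columns together.

\begin{lemma}[Rounding]\label{lem:round}
Let $1\leq T<\kappa$. If a symmetric array satisfies $I(y^{t+1};W_t)\leq\eta$ for all $0\leq t<T$, then
\[
\E[V(y^1,b^1)]\leq\omega(G)+\sqrt{\frac{\eta+\beta/T}{2}} .
\]
\end{lemma}

\begin{proof}
For $0\leq t\leq T$, let
\[
\mu(t):=\sum_{i=1}^kH\big(b_i^{t+1}\mid y_i^{t+1},W_t\big).
\]
Since $0\leq\mu(t)\leq\beta$, some $t<T$ has $\mu(t)-\mu(t+1)\leq\beta/T$. Fix this $t$, and abbreviate $W:=W_t$ and $(y,b):=(y^{t+1},b^{t+1})$. Let $P$ be the distribution of $(W,y,b)$. By (ii), $\E_P[V]=\E[V(y^1,b^1)]$.

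Define a second distribution $Q$ as follows. Draw $W$ as under $P$, and draw $y$ uniformly and independently of $W$. Then draw each $b_i$ independently from $P(b_i\mid y_i,W)$, or arbitrarily if that is undefined. For each value of $W$, this is a randomized strategy for $G$. Hence $\E_Q[V]\leq\omega(G)$.

Since $y$ is uniform under $P$ as well,
\[
\frac{P(W,y,b)}{Q(W,y,b)}=\frac{P(y\mid W)}{P(y)}\prod_{i=1}^k\frac{P(b_i\mid y,b_{<i},W)}{P(b_i\mid y_i,W)} .
\]
Taking logarithms and expectations gives
\begin{equation}\label{eq:kl}
D(P\|Q)=I(y;W)+\mu(t)-\sum_{i=1}^kH(b_i\mid y,b_{<i},W).
\end{equation}
To bound the $i$th term of the sum, swap entries $t+1$ and $t+2$ of row $i$. By (ii),
\[
H(b_i\mid y,b_{<i},W)=H\big(b_i^{t+2}\mid y_i^{t+2},\,y^{t+1}_{\neq i},\,b^{t+1}_{<i},\,W_t\big)\geq H\big(b_i^{t+2}\mid y_i^{t+2},W_{t+1}\big),
\]
where the inequality holds because $W_{t+1}$ determines $y^{t+1}_{\neq i}$, $b^{t+1}_{<i}$, and $W_t$. So the sum in (\ref{eq:kl}) is at least $\mu(t+1)$, and $D(P\|Q)\leq\eta+\beta/T$. Pinsker's inequality finishes the proof.
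\end{proof}

\subsection{Subsampling and $\AM(k)=\AM$}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
The lower bound follows by playing an optimal strategy for $G$ in $G_S$.

For the upper bound, draw $S$, attach to it the answers of an optimal strategy for $G_S$, and shuffle each row by an independent uniform permutation. The resulting array is symmetric, and $\E[V(y^1,b^1)]=\E_S[\omega(G_S)]$.

Let $t<T$. The questions $y^{t+1},\ldots,y^\kappa$ are independent of one another and of the questions in $W_t$. The answers in $W_t$ have entropy at most $t\beta$. Therefore
\[
(\kappa-t)\,I(y^{t+1};W_t)=\sum_{j>t}I(y^j;W_t)\leq I(y^{>t};W_t)=I(y^{>t};b^{\leq t}\mid y^{\leq t})\leq t\beta ,
\]
where the first equality uses (ii). Since $\kappa-t\geq T^2$, Lemma \ref{lem:round} applies with $\eta=\beta/T$. The resulting error is $\sqrt{\beta/T}\leq\varepsilon$.
\end{proof}

Theorem \ref{thm:sub} also holds for uniformly random subsets $S_i'\subseteq Y_i$ of size $\kappa$, when $\kappa\leq\min_i|Y_i|$. To see this, extend the set of entries in row $i$ of $S$ at random to a $\kappa$-element set $S_i'$. By symmetry, $S_i'$ is uniform, and given $S_i'$, each entry of the row is uniform on it. Playing an optimal strategy for the subsets in $G_S$ then shows that their expected value is at most $\E_S[\omega(G_S)]$. The lower bound is proved as before.

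\begin{proof}[Proof of Theorem \ref{thm:am}]
Clearly $\AM\subseteq\AM(k)$. Conversely, let $G$ be the game played by an $\AM(k)$ protocol on a given input, so that $\beta=\poly(n)$. Take $\varepsilon=1/12$, and let $\kappa=\poly(n)$ be a power of two large enough for Theorem \ref{thm:sub}. Arthur proceeds as follows.
\begin{enumerate}
\item[(1)] He sends a uniformly random $k\times\kappa$ array $S$ of questions to a single Merlin.
\item[(2)] He receives an answer for every entry.
\item[(3)] He picks one entry from each row, uniformly and independently, and runs the original verifier on those $k$ questions and answers.
\end{enumerate}
Merlin's best acceptance probability is exactly $\E_S[\omega(G_S)]$. This is at least $2/3$ on yes-instances and at most $1/3+1/12$ on no-instances. The protocol has three public-coin moves and takes polynomial time, so the language is in $\AM$.
\end{proof}

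\subsection{Optimality of the Sample Size}

\begin{proposition}\label{prop:tight}
For every $c$, there is a two-player free game with $c$-bit answers and value at most $7/8$ that has the following property. If Merlin$_1$ is restricted to $\kappa\leq c^2/4$ random questions, then the value becomes $1$ with probability at least $1-\kappa2^{1-c/2}$.
\end{proposition}

\begin{proof}
Merlin$_1$ receives $(u,w,\sigma)\in\F_2^c\times\F_2^c\times\F_2$ and returns $a\in\F_2^c$. Merlin$_2$ receives $y\in\F_2^c$ and returns $b\in\F_2^c$. They win if $a\cdot y=u\cdot b$ and $a\cdot w=\sigma$.

Fix $u$ and a strategy $b(\cdot)$. Distinct linear functions agree on only half of their inputs, so at most one vector $a$ satisfies $a\cdot y=u\cdot b(y)$ for more than $3/4$ of the $y$'s. That vector, if it exists, fails the second test for half of the pairs $(w,\sigma)$. So the value is at most $\frac12+\frac12\cdot\frac34=\frac78$.

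Now sample independent questions $(u_j,w_j,\sigma_j)$ for $j\in[\kappa]$. If the matrices $u_jw_j^{\top}$ are linearly independent, then some matrix $M$ has $u_j^{\top}Mw_j=\sigma_j$ for all $j$. The strategy $a=M^{\top}u$, $b=My$ then always wins. It therefore suffices to show that a random $uw^{\top}$ lies in a fixed space $U$ of dimension less than $c^2/4$ with probability at most $2^{1-c/2}$.

Let $U_u:=\{w:uw^{\top}\in U\}$, and call $u$ \textit{heavy} if $\dim U_u\geq c/2$. Linearly independent vectors $u$ give independent subspaces $\{uw^{\top}:w\in U_u\}$ of $U$. So the heavy vectors span a space of dimension less than $c/2$, and $u$ is heavy with probability at most $2^{-c/2}$. If $u$ is not heavy, then $w\in U_u$ with probability at most $2^{-c/2}$.
\end{proof}

The winning strategy survives any restriction of Merlin$_2$'s questions. Also, linear independence forces the sampled questions to be distinct, so the proposition holds without replacement too. With $\varepsilon=1/10$ and $c$ large, it thus rules out the linear sample sizes stated in \cite[Sections 7.2 and 7.4]{aim}.

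\subsection{Approximating $k$-Player Free Games}\label{sec:lp}

Lemma \ref{lem:round} also rounds a linear program like those of \cite{bh}. This gives the running time requested in AIM's third open problem.

\begin{corollary}
The value of a $k$-player free game of size $N$ can be approximated to within $\varepsilon$ in deterministic time $N^{O(\varepsilon^{-2}\log N)}$, for any $k$. Hence, assuming the Randomized ETH, every constant-gap $\AM(k)$ protocol for \textsc{3Sat} uses $\Omega(\sqrt n)$ bits in total.
\end{corollary}

\begin{proof}
Players with only one possible answer can be averaged into $V$, so assume $1\leq k\leq\log_2N$. Let $T:=\lceil\beta/\varepsilon^2\rceil$. The variables of the program form a conditional distribution $P(\mathbf b\mid\mathbf y)$ of a $k\times(T+1)$ answer array given a question array. We impose two families of linear constraints. First, $P$ is invariant under swapping two entries of a row in both $\mathbf y$ and $\mathbf b$. Second, for each $t$, the distribution of the first $t$ answer columns depends only on the first $t$ question columns. We maximize $\E[V(y^1,b^1)]$ for uniform $\mathbf y$.

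Applying an optimal strategy to each entry gives a feasible point of value $\omega(G)$. Conversely, every feasible point defines a symmetric array with $\eta=0$, so by Lemma \ref{lem:round} its value is at most $\omega(G)+\varepsilon$. The program has size $N^{O(T)}$ once $V$ is rounded to $O(\log(1/\varepsilon))$ bits, which costs only a constant factor in $\varepsilon$.

A protocol with $c$ bits of communication defines a game with $N\leq2^c$, whose payoffs can be estimated by running the verifier. So it yields a randomized $2^{O(c^2)}\poly(n)$-time algorithm for \textsc{3Sat}.
\end{proof}

\section{Conclusions and Open Problems}

Both of AIM's main theorems have short direct proofs. Square-root communication leaves room to send whole polynomials, which makes the PCP Theorem unnecessary. The symmetry of a random sample lets one entropy calculation handle all the Merlins together. We close with three questions.

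\begin{enumerate}
\item[(1)] Does \textsc{3Sat} have an $\AM(2)$ protocol with $O(\sqrt n)$ bits? The logarithm in Theorem \ref{thm:sat} comes from the field size, so multiplication-friendly codes over a constant-size alphabet are a natural thing to try.
\item[(2)] The factor $\beta^2$ in Theorem \ref{thm:sub} is optimal. Is the factor $\varepsilon^{-4}$?
\item[(3)] Can the hardness bounds for subconstant error in \cite{aim,golowich} also be proved without a PCP theorem?
\end{enumerate}

\begin{thebibliography}{99}
\small

\bibitem{aim} S. Aaronson, R. Impagliazzo, and D. Moshkovitz. AM with multiple Merlins. In \textit{Proc. CCC}, 2014. Numbering follows arXiv:1401.6848.

\bibitem{aw} S. Aaronson and A. Wigderson. Algebrization: a new barrier in complexity theory. \textit{ACM Trans. Comput. Theory}, 1(1), 2009.

\bibitem{ligero} S. Ames, C. Hazay, Y. Ishai, and M. Venkitasubramaniam. Ligero: lightweight sublinear arguments without a trusted setup. In \textit{Proc. ACM CCS}, 2017.

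\bibitem{aer} G. Angeris, A. Evans, and G. Roh. A note on Ligero and logarithmic randomness. Cryptology ePrint 2024/1399.

\bibitem{almss} S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. \textit{J. ACM}, 45(3), 1998.

\bibitem{as} S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. \textit{J. ACM}, 45(1), 1998.

\bibitem{bm} L. Babai and S. Moran. Arthur-Merlin games: a randomized proof system, and a hierarchy of complexity classes. \textit{J. Comput. Syst. Sci.}, 36(2), 1988.

\bibitem{bpr} Y. Babichenko, C. Papadimitriou, and A. Rubinstein. Can almost everybody be almost happy? In \textit{Proc. ITCS}, 2016.

\bibitem{bhhs} B. Barak, M. Hardt, T. Holenstein, and D. Steurer. Subsampling mathematical relaxations and average-case complexity. In \textit{Proc. SODA}, 2011.

\bibitem{brs} B. Barak, P. Raghavendra, and D. Steurer. Rounding semidefinite programming hierarchies via global correlation. In \textit{Proc. FOCS}, 2011.

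\bibitem{deep} E. Ben-Sasson, L. Goldberg, S. Kopparty, and S. Saraf. DEEP-FRI: sampling outside the box improves soundness. In \textit{Proc. ITCS}, 2020. arXiv:1903.12243.

\bibitem{bccfm} M. Bernasconi, M. Castiglioni, A. Celli, G. Farina, and G. Malavolta. A subsampling theorem for constraint satisfaction problems with large arity. arXiv:2608.00203, 2026.

\bibitem{bh} F. Brand\~ao and A. Harrow. Quantum de Finetti theorems under local measurements with applications. In \textit{Proc. STOC}, 2013. arXiv:1210.6367.

\bibitem{ct} T. Cover and J. Thomas. \textit{Elements of Information Theory}. Wiley, 2nd edition, 2006.

\bibitem{dg} B. Diamond and A. Gruen. Proximity gaps in interleaved codes. \textit{IACR Commun. Cryptol.}, 1(4).

\bibitem{dp} B. Diamond and J. Posen. Proximity testing with logarithmic randomness. \textit{IACR Commun. Cryptol.}, 1(1), 2024.

\bibitem{dinur} I. Dinur. The PCP theorem by gap amplification. \textit{J. ACM}, 54(3), 2007.

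\bibitem{ggr} O. Goldreich, S. Goldwasser, and D. Ron. Property testing and its connection to learning and approximation. \textit{J. ACM}, 45(4), 1998.

\bibitem{golowich} N. Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136, 2026.

\bibitem{ip} R. Impagliazzo and R. Paturi. On the complexity of $k$-SAT. \textit{J. Comput. Syst. Sci.}, 62(2), 2001.

\bibitem{ipz} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \textit{J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem{kr} Y. T. Kalai and R. Raz. Interactive PCP. In \textit{Proc. ICALP}, 2008.

\bibitem{lfkn} C. Lund, L. Fortnow, H. Karloff, and N. Nisan. Algebraic methods for interactive proof systems. \textit{J. ACM}, 39(4), 1992.

\bibitem{mr} P. Manurangsi and P. Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. In \textit{Proc. ICALP}, 2017. arXiv:1607.02986.

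\bibitem{mraz} D. Moshkovitz and R. Raz. Two-query PCP with subconstant error. \textit{J. ACM}, 57(5), 2010.

\bibitem{rt} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \textit{Proc. SODA}, 2012.

\bibitem{raz} R. Raz. A parallel repetition theorem. \textit{SIAM J. Comput.}, 27(3), 1998.

\end{thebibliography}

\end{document}
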